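\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{On the first-order logic with equality of intuitionistic set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IZF}{\mathbf{IZF}}
\newcommand{\IZFR}{\mathbf{IZF_R}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\CZF}{\mathbf{CZF}}
\newcommand{\IKP}{\mathbf{IKP}}
\newcommand{\HA}{\mathbf{HA}}
\newcommand{\IQC}{\mathbf{IQC}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\QL}{\mathsf{QL}}
\newcommand{\QLE}{\mathsf{QL}^{=}}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\LS}{\mathcal{L}_\in}
\newcommand{\LEM}{\mathrm{LEM}}
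\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Meet}{\mathrm{Meet}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\cod}{\mathrel{\eta}}
\newcommand{\wn}{{\sim}}

\begin{document}

\maketitle

\begin{abstract}
We prove that the first-order logic with equality of intuitionistic Zermelo--Fraenkel set theory is $\Pi^0_2$-complete, and hence has no recursive axiomatization.
We also show that an inclusion between the logics of two such set theories yields an inclusion between classical set theories associated with them.
Both results follow from a set-theoretic version of Artemov's Lemma.
\end{abstract}

\section{Introduction}

A theory may validate more logical laws than those on which it is built.
The \textit{first-order logic} $\QL(T)$ of a theory $T$ is the set of sentences of predicate logic all of whose substitution instances are provable in $T$.
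If the sentences may contain equality, which substitutions leave unchanged, then we obtain the \textit{first-order logic with equality} $\QLE(T)$.
For Heyting Arithmetic $\HA$, the work of de Jongh and Leivant \cite{Lei79} shows that $\QL(\HA)$ is the intuitionistic predicate calculus $\IQC$.

The situation of set theories is more varied.
Passmann \cite{Pas20} proved that the propositional logic of intuitionistic Zermelo--Fraenkel set theory $\IZF$ is intuitionistic.
Iemhoff and Passmann \cite{IP21} proved $\QL(\IKP) = \IQC$ for intuitionistic Kripke--Platek set theory, and Passmann \cite{Pas24} proved $\QL(\CZF) = \IQC$ for constructive Zermelo--Fraenkel set theory.
On the other hand, Friedman and \v{S}\v{c}edrov \cite{FS86} had shown that $\QL(\IZF)$ is strictly larger than $\IQC$.
In the presence of equality, additional laws already arise from Extensionality, Empty Set and Pairing \cite{IP21}.
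This led Iemhoff and Passmann \cite[Question 22]{IP23} to ask what $\QLE(T)$ is for a set theory $T$.
The results just quoted leave open the possibility that $\QLE(\IZF)$ is obtained from intuitionistic logic by adding a few schemes.

In quantified provability logic, the corresponding possibility was excluded by Vardanyan's $\Pi^0_2$-completeness theorem \cite{Var86}.
Its main tool is Artemov's Lemma \cite{Art85}: there is a single modal sentence under which every interpretation of certain predicate symbols is an isomorphic copy of the natural numbers.
Visser and de Jonge \cite{VD06} observed that, by comparing arbitrary interpretations with the natural one, we can recover the theory $T + \mathrm{Con}(T)$ from the logic of $T$.
Kurahashi \cite{Kur22} developed this observation into a method of drawing conclusions about theories from inclusions between their logics.
Related arguments of Plisko and Visser show that the first-order logics of consistent recursively enumerable extensions of $\HA$ with Church's thesis are $\Pi^0_2$-complete (see \cite{Vis06}).
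Both Artemov's Lemma and the latter results rest on Tennenbaum's theorem, which becomes applicable by means of a provability predicate or of Church's thesis.
Neither is available for $\QLE(\IZF)$.

We show that the method of \cite{VD06,Kur22} nevertheless applies to $\IZF$, because equality can do the work of the modality.
Assuming that $\ZF$ is consistent, we prove the following.
\begin{enumerate}
	\item $\QLE(\IZF)$ is $\Pi^0_2$-complete.
	The same holds if Collection is weakened to Replacement, if Power Set is dropped, and for $\CZF$ with full Separation (Theorem \ref{MT} and Corollary \ref{Examples}).
	\item There is a recursive translation $\varphi \mapsto \varphi^\dagger$ such that $\ZF \vdash \varphi$ if and only if $\varphi^\dagger \in \QLE(\IZF)$ (Corollary \ref{Recover}).
	\item The extensions of $\ZF$, ordered by strength, embed into the logics of extensions of $\IZF$, ordered by inclusion (Corollary \ref{Embed}).
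\end{enumerate}
Thus, for $\IZF$, the question of Iemhoff and Passmann cannot be answered by any recursive list of axioms.
Our proofs use equality and full Separation, and we claim nothing about $\QL(\IZF)$, $\QLE(\CZF)$ or $\QLE(\IKP)$.

The new ingredient is the following observation.
Let $p$ and $q$ be undecided propositions, and let $x$ and $y$ be sets which are equal if $p \land q$ holds.
Then there is a set which equals $x$ if $p$ holds and equals $y$ if $q$ holds.
Such patching is a familiar consequence of Separation (cf.~\cite{FS86}).
We ask when the patch is \textit{unique}, and the answer is, roughly, when $x$ and $y$ are disjoint.
Hence equality can express disjointness, and so it can express quantification over subsets.
This allows us to put Zermelo's categoricity argument \cite{Zer30}, in an internal form like that of V\"a\"an\"anen \cite{Vaa19}, in the place of Tennenbaum's theorem.
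The resulting copy is one of the whole universe, and $\Pi^0_2$-hardness then follows from Tarski's undefinability theorem.

\section{Preliminaries}

Let $\LS$ be the language of set theory.
By a \textit{theory} we mean a set of $\LS$-sentences.
The symbol $\vdash$ denotes derivability in intuitionistic predicate logic with equality, and $\Th(T)$ is the set of sentences derivable from $T$.
Let $\B$ consist of Extensionality, Pairing, Union, Infinity, and the schemes of $\in$-Induction and Separation for all formulas.
Collection is the scheme
\[
	\forall x \in a\, \exists y\, \varphi \to \exists b\, \forall x \in a\, \exists y \in b\, \varphi,
\]
and Replacement is the same scheme with $\exists! y$ in the antecedent.
We put
\begin{align*}
	\IZF & := \B + \text{Power Set} + \text{Collection}, \\
	\IZFR & := \B + \text{Power Set} + \text{Replacement}, \\
	\IZF^- & := \B + \text{Collection}.
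\end{align*}
The letters $T$, $T_0$ and $T_1$ are reserved for theories which extend $\IZFR$ or $\IZF^-$.

Let $\LEM$ be the sentence $\forall x \forall y (x = y \lor \neg x = y)$, and let $T^c := T + \LEM$.
For each formula $\varphi$, the theory $\B$ proves
\begin{equation}\label{eqTV}
	\varphi \leftrightarrow \{u \in \{\emptyset\} \mid \varphi\} = \{\emptyset\}.
\end{equation}
Hence $T^c$ is a classical theory.
Both $\IZF^c$ and $\IZFR^c$ are equivalent to $\ZF$, which we assume to be consistent.
Therefore $T^c$ always extends $\ZF^- := (\IZF^-)^c$.
Recall that induction and recursion along well-founded set-like relations do not need Power Set (see Kunen \cite[Chapter III, \S 5]{Kun80}).

\textit{Predicate formulas} are built from $=$ and predicate symbols of arbitrary arities, without function and constant symbols.

\begin{defn}
An \textit{interpretation} $f$ assigns to each $n$-ary predicate symbol other than $=$ an $\LS$-formula whose free variables are among $x_1, \ldots, x_n$.
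For a predicate formula $A$, let $f(A)$ be the result of substituting these formulas for the predicate symbols in $A$, renaming bound variables where necessary.
We put
\[
	\QLE(T) := \{A \mid A\ \text{is a predicate sentence and}\ T \vdash f(A)\ \text{for all}\ f\}.
\]
\end{defn}

We will analyze unprovability by a Henkin construction of the following kind.

\begin{defn}
Let $C$ be a nonempty set of new constants and $\rho$ be an $\LS(C)$-sentence.
A set $\Gamma$ of $\LS(C)$-sentences is \textit{$\rho$-generic} if $\Gamma \nvdash \rho$ and for every $\LS(C)$-formula $\varphi(x)$, either $\Gamma \vdash \varphi(c)$ for some $c \in C$, or $\Gamma \vdash \forall x (\varphi(x) \to \rho)$.
\end{defn}

\begin{lem}\label{Generic}\leavevmode
\begin{enumerate}
	\item If $T \nvdash \forall w (\gamma(w) \to \rho(w))$, then for some $C$ and some constant $w \in C$, there is a $\rho(w)$-generic set containing $T$ and $\gamma(w)$.
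	\item Let $\Gamma$ be $\rho$-generic. Then, for $\LS(C)$-sentences,
	\begin{enumerate}
		\item $\Gamma \vdash \varphi \to \rho$ if and only if $\Gamma \nvdash \varphi$;
		\item $\Gamma \vdash \varphi \lor \psi$ if and only if $\Gamma \vdash \varphi$ or $\Gamma \vdash \psi$;
		\item $\Gamma \vdash \exists x \varphi(x)$ if and only if $\Gamma \vdash \varphi(c)$ for some $c \in C$.
	\end{enumerate}
\end{enumerate}
\end{lem}
\begin{proof}
1. Let $C$ be countably infinite, and enumerate the $\LS(C)$-formulas $\varphi_n(x)$.
The set $\Gamma_0 := T + \gamma(w)$ does not prove $\rho(w)$.
Given $\Gamma_n$, take $c \in C \setminus \{w\}$ occurring neither in $\Gamma_n$ nor in $\varphi_n$.
If $\Gamma_n + \varphi_n(c) \nvdash \rho(w)$, then let $\Gamma_{n+1} := \Gamma_n + \varphi_n(c)$.
Otherwise $\Gamma_n \vdash \forall x(\varphi_n(x) \to \rho(w))$, and we let $\Gamma_{n+1} := \Gamma_n$.
The union of the sets $\Gamma_n$ is as required.

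2. We get (a) by applying the definition to a formula in which $x$ does not occur.
If the right-hand side of (b) or (c) fails, then $\Gamma$ proves $\varphi \lor \psi \to \rho$ or $\exists x \varphi(x) \to \rho$, respectively, and so the left-hand side fails.
\end{proof}

All our countermodels will be based on one frame.
Let $K = \{o, l, r, t\}$ be the four-element diamond: $o < l < t$ and $o < r < t$, with $l$ and $r$ incomparable.
Let $M$ be a classical model of $\ZF$.
Inside $M$, we form the Heyting-valued universe over the algebra of upward closed subsets of $K$.
Its elements, called \textit{names}, are the functions from sets of names into this algebra.
We write $k \Vdash \varphi$ if $k$ belongs to the value of $\varphi$.
Since joins and meets in the algebra are unions and intersections, the soundness theorem for Heyting-valued models takes the following form.

\begin{fact}[See Grayson \cite{Gra79}]\label{Grayson}
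The names of $M$ and the relation $\Vdash$ form a Kripke model $M^K$ of $\IZF$ on the frame $K$.
It has a constant domain, and equality is a congruence at each node.
\qed
\end{fact}

In $M$, let $\check{a} := \{(\check{b}, K) \mid b \in a\}$ and $\val(x) := \{\val(u) \mid u \in \mathrm{dom}(x),\ t \in x(u)\}$.
Then $\val(\check{a}) = a$, and
\begin{equation}\label{eqTop}
	t \Vdash \varphi(x_1, \ldots, x_n) \iff M \models \varphi(\val(x_1), \ldots, \val(x_n)).
\end{equation}
For atomic formulas, this is proved in $M$ by induction on the ranks of names.
It extends to all formulas because $t$ is maximal and $\val$ is onto.

\begin{defn}
Let $T^\Diamond$ be $\ZF$ together with the sentences ``$o \Vdash \varphi$'' for $\varphi \in T$.
\end{defn}

Thus $M \models T^\Diamond$ if and only if $M^K$ is a Kripke model of $T$.
By (\ref{eqTop}), $T^\Diamond$ extends $T^c$.
If $T$ is a subtheory of $\IZF$, then $T^\Diamond$ is equivalent to $\ZF$ by Fact \ref{Grayson}.

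\section{A set-theoretic version of Artemov's Lemma}

We use five predicate symbols $P(w)$, $Q(w)$, $E(w, x, y)$, $S(w, x, y)$ and $X(w, x, y)$.
Their first argument is always the variable $w$, which serves as a parameter, and we omit it from the notation.
We abbreviate $A \to P \lor Q$ by $\wn A$.

Let $\LS(X)$ be $\LS$ with a new binary symbol $X$.
For each $\LS(X)$-sentence $\varphi$, written without the variable $w$, let $\varphi^\circ$ be the predicate formula obtained by replacing $\in$ with $E$.
The goal of this section is to find a predicate formula $\HH$ under which every interpretation of $E$ is isomorphic to $\in$.

\subsection{Membership seen through equality}\label{Sec:Eq}

Some conjuncts of $\HH$ are best written in an auxiliary classical language.

\begin{defn}
The classical language $\mathcal{L}^\ast$ has the six binary relation symbols listed below, with $\neg$, $\land$ and $\exists$ as its primitive logical symbols.
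We translate each $\mathcal{L}^\ast$-formula $\xi$ into a predicate formula $\xi^\flat$ by replacing $\neg$ with $\wn$ and replacing atomic formulas as follows:
\[
\begin{array}{lcl@{\qquad\quad}lcl}
	x = y & \mapsto & x = y, & x \approx y & \mapsto & P \land Q \to x = y, \\
	x \approx_P y & \mapsto & P \to x = y, & x \eps y & \mapsto & P \land Q \to E(x, y), \\
	x \approx_Q y & \mapsto & Q \to x = y, & x \lhd y & \mapsto & P \to S(x, y).
\end{array}
\]
\end{defn}

In this subsection and the next, we fix an interpretation $f$, a set $C$ of constants, and a constant $w \in C$ which we substitute for the variable $w$.
We write $p$ and $q$ for the sentences $f(P)$ and $f(Q)$, and we fix a $(p \lor q)$-generic set $\Gamma$ containing $T$.
By Lemma \ref{Generic}.2(c), every set which $\Gamma$ proves to exist is denoted by a constant, and we use the usual set terms for such constants.

We regard $C$ as an $\mathcal{L}^\ast$-structure, in which an atomic sentence $\xi$ is true if and only if $\Gamma \vdash f(\xi^\flat)$.
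Here $=$ is interpreted by a congruence.
By Lemma \ref{Generic}.2 and induction, for all $\mathcal{L}^\ast$-sentences $\xi$ with parameters from $C$,
\begin{equation}\label{eqTruth}
	C \models \xi \iff \Gamma \vdash f(\xi^\flat).
\end{equation}
Let $\Gamma_p := \Gamma + p$, $\Gamma_q := \Gamma + q$ and $\Gamma_{pq} := \Gamma + p + q$.
For $u \in C$, let $[u]$ be the $\approx$-equivalence class of $u$.
For $x \in C$, let
\[
	|x|_p := \{[u] \mid \Gamma_p \vdash u \in x\} \quad \text{and} \quad |x|_q := \{[u] \mid \Gamma_q \vdash u \in x\}.
\]

\begin{defn}
Let $\Meet(x, y)$ be the $\mathcal{L}^\ast$-formula
\[
	\exists z \exists z' (\neg z = z' \land z \approx_P x \land z' \approx_P x \land z \approx_Q y \land z' \approx_Q y).
\]
\end{defn}

The next lemma is the precise form of the observation described in the introduction.

\begin{lem}\label{MeetLem}
For any $x, y \in C$, the following are equivalent:
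\begin{enumerate}
	\item $\Meet(x, y)$.
	\item $x \approx y$ and $|x|_p \cap |y|_q \neq \emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
$(1 \Rightarrow 2)$:
Let $z$ and $z'$ witness $\Meet(x, y)$.
Then $x \approx z \approx y$.
Assume $|x|_p \cap |y|_q = \emptyset$.
Then there is no $u \in C$ with $\Gamma \vdash (p \to u \in x) \land (q \to u \in y)$.
Since $\Gamma$ is $(p \lor q)$-generic,
\[
	\Gamma \vdash \forall u \bigl((p \to u \in x) \land (q \to u \in y) \to p \lor q \bigr).
\]
We argue in $\Gamma$.
If $u \in z$, then $p \to u \in x$ and $q \to u \in y$, and hence $p \lor q$.
Each of $p$ and $q$ implies $z = z'$, and so $u \in z'$.
Thus $z \subseteq z'$, and $z' \subseteq z$ by symmetry.
We have shown $\Gamma \vdash z = z'$, contrary to the choice of $z$ and $z'$.

$(2 \Rightarrow 1)$:
For $a \approx b$, let $a \sqcup b := \{v \in a \mid p\} \cup \{v \in b \mid q\}$.
Under the assumption $p$, the first part of this union is $a$, and the second part is a subset of $a$ because $q$ then implies $a = b$.
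Hence $a \sqcup b \approx_P a$, and likewise $a \sqcup b \approx_Q b$.

Take $u_0 \approx u_1$ with $\Gamma_p \vdash u_0 \in x$ and $\Gamma_q \vdash u_1 \in y$.
Let $u := u_0 \sqcup u_1$, $z := x \sqcup y$ and $z' := z \cup \{u\}$.
Both $\Gamma_p$ and $\Gamma_q$ prove $u \in z$, and hence $z' = z$.
If $\Gamma \vdash z = z'$, then $\Gamma \vdash u \in z$, and so $\Gamma \vdash p \lor q$ by the definition of $z$.
This is impossible.
Therefore $z$ and $z'$ witness $\Meet(x, y)$.
\end{proof}

\begin{defn}
Let $\D$ be the conjunction of the following predicate formulas:
\begin{description}
	\item[D1] $\wn (P \to Q) \land \wn (Q \to P) \land \wn \neg (P \land Q)$;
	\item[D2] $\forall x \forall y \bigl((P \to x = y) \lor (P \land x = y \to Q) \bigr)$, and the same formula with $P$ and $Q$ exchanged;
	\item[D3] $P \land Q \to \forall x \forall y (x = y \lor \neg x = y)$;
	\item[D4] $\bigl(\exists e \forall a (a \approx e \lor \exists x (x \approx a \land \Meet(x, x))) \bigr)^\flat$.
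\end{description}
\end{defn}

\begin{lem}\label{Levels}
Suppose $\Gamma \vdash f(\D)$.
\begin{enumerate}
	\item $\Gamma_p \nvdash q$ and $\Gamma_q \nvdash p$.
	If one of $\Gamma_p$ and $\Gamma_q$ proves a disjunction of sentences, then it proves one of the disjuncts.
	\item The classes $[u]$ for $u \in C$ form a classical model $M_\Gamma$ of $T^c$ such that for all $\LS$-formulas $\varphi$,
\[
	M_\Gamma \models \varphi([u_1], \ldots, [u_n]) \iff \Gamma_{pq} \vdash \varphi(u_1, \ldots, u_n).
\]
\end{enumerate}
\end{lem}
\begin{proof}
By D1 and Lemma \ref{Generic}.2(a), we have $\Gamma_p \nvdash q$, $\Gamma_q \nvdash p$ and $\Gamma_{pq} \nvdash \bot$.

1. By (\ref{eqTV}), every sentence $\varphi$ is equivalent in $\Gamma$ to an equation between constants.
By D2 and Lemma \ref{Generic}.2(b), either $\Gamma_p \vdash \varphi$ or $\Gamma_p \vdash \varphi \to q$.
So if $\Gamma_p$ proved a disjunction but neither disjunct, then it would prove $q$.
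The case of $\Gamma_q$ is symmetric.

2. By D3, $\Gamma_{pq}$ is a consistent extension of $T^c$.
It suffices to show that $\Gamma_{pq}$ is $\bot$-generic, because it is then a complete classical theory with witnesses in $C$, and we can take its term model.

Let $\varphi(u)$ be any $\LS(C)$-formula.
We first find $a \in C$ such that
\begin{equation}\label{eqWit}
	\Gamma_{pq} \vdash \forall u \in a\, \varphi(u) \land (\exists u\, \varphi(u) \to \exists u\, (u \in a)).
\end{equation}
If $T$ proves Collection, then we apply it to the set $\{i \in \{\emptyset\} \mid \exists u\, \varphi(u)\}$.
This gives a set $b$ with $\exists u\, \varphi(u) \to \exists u \in b\, \varphi(u)$, and we let $a := \{u \in b \mid \varphi(u)\}$.
Otherwise $T$ extends $\IZFR$, and so $\Gamma_{pq}$ extends $\ZF$.
Let $\psi(y)$ say that $y$ is the set of all $u$ of minimal rank satisfying $\varphi(u)$.
Then $\Gamma \vdash p \land q \to \exists! y\, \psi(y)$.
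By Replacement on $\{i \in \{\emptyset\} \mid p \land q\}$ and Separation, $\Gamma$ proves that $\{y \mid p \land q \land \psi(y)\}$ is a set.
Its union $a$ satisfies $\Gamma_{pq} \vdash \psi(a)$, and hence (\ref{eqWit}).

Let $e$ be a witness for D4 in the structure $C$.
If $b \not\approx e$, then $|x|_p \neq \emptyset$ for some $x \approx b$ by Lemma \ref{MeetLem}, and so $\Gamma_{pq} \vdash u \in b$ for some $u \in C$.
Since $\Gamma_{pq}$ is consistent, it follows that $\emptyset \approx e$.
Now if $a \not\approx e$, then $\Gamma_{pq} \vdash \varphi(u)$ for some $u \in C$.
If $a \approx e$, then $a \approx \emptyset$, and $\Gamma_{pq} \vdash \forall u \neg \varphi(u)$ by (\ref{eqWit}).
\end{proof}

From disjointness we pass to inclusion, and then to a coded membership relation.

\begin{defn}
We define two $\mathcal{L}^\ast$-formulas as follows:
\begin{align*}
	x \sqsubseteq z & :\equiv \exists y\, \Meet(x, y) \land \forall y (\Meet(x, y) \to \Meet(z, y)), \\
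	b \cod z & :\equiv \exists x \bigl(x \sqsubseteq z \land \forall x' (x' \sqsubseteq x \to b \lhd x') \bigr).
\end{align*}
We also write $s(u, z)$ for the set term $\{u\} \cup \{v \in z \mid p \land q\}$.
For $b, u, z \in C$, we say that \textit{$b$ labels $u$ over $z$} if $b \lhd x$ holds for all $x \approx z$ with $|x|_p = \{[u]\}$.
\end{defn}

Notice that whether $b$ labels $u$ over $z$ depends only on $b$, $[u]$ and $[z]$.

\begin{lem}\label{Coding}
Suppose $\Gamma \vdash f(\D)$.
\begin{enumerate}
	\item If $\Gamma_p \vdash u \in z$, then $s(u, z) \approx z$ and $|s(u, z)|_p = |s(u, z)|_q = \{[u]\}$.
	\item $x \sqsubseteq z$ if and only if $x \approx z$ and $\emptyset \neq |x|_p \subseteq |z|_p$.
	\item $b \cod z$ if and only if $b$ labels some $u$ with $\Gamma_p \vdash u \in z$ over $z$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The theory $\Gamma_{pq}$ proves $s(u, z) = \{u\} \cup z = z$.
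If $\Gamma_p \vdash v \in s(u, z)$, then $\Gamma_p \vdash v = u \lor q$, and so $[v] = [u]$ by Lemma \ref{Levels}.1.
The same argument applies to $\Gamma_q$.

2. By Clause 1 and Lemma \ref{MeetLem}, $\Meet(x, s(u, x))$ holds whenever $\Gamma_p \vdash u \in x$.
Together with Lemma \ref{MeetLem}, this gives the implication from right to left.
Conversely, suppose $x \sqsubseteq z$.
Some $y$ satisfies both $\Meet(x, y)$ and $\Meet(z, y)$, and so $x \approx z$ and $|x|_p \neq \emptyset$.
If $\Gamma_p \vdash u \in x$, then $\Meet(z, s(u, x))$, and hence $[u] \in |z|_p$.

3. Let $x$ witness $b \cod z$.
By Clause 2, there is $u$ with $[u] \in |x|_p$ and $\Gamma_p \vdash u \in z$.
Every $x' \approx z$ with $|x'|_p = \{[u]\}$ satisfies $x' \sqsubseteq x$, and hence $b \lhd x'$.
Conversely, if $\Gamma_p \vdash u \in z$ and $b$ labels $u$ over $z$, then $s(u, z)$ witnesses $b \cod z$ by Clauses 1 and 2.
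\end{proof}

\subsection{The categoricity theorem}

Let ``$v$ is a level'' be an $\LS$-formula which says in $\ZF$ that $v = V_\alpha$ for some ordinal $\alpha$.
Let $\chi$ be the conjunction of Extensionality, Foundation and the following three theorems of $\ZF$:
\begin{itemize}
	\item every set belongs to a level;
	\item every level is transitive;
	\item any levels $v$ and $v'$ satisfy $v \in v' \lor v = v' \lor v' \in v$.
\end{itemize}

\begin{defn}
Let $\HH$ be the conjunction of $\D$ and the following predicate formulas:
\begin{description}
	\item[H1] $P \to \forall x \forall b \forall b' \bigl(S(b, x) \land S(b', x) \to Q \lor (Q \to b = b') \bigr)$;
	\item[H2] $\bigl(\forall a \exists z \forall b (b \eps a \leftrightarrow b \cod z) \land \forall z \exists a \forall b (b \eps a \leftrightarrow b \cod z) \bigr)^\flat$;
	\item[H3] $P \land Q \to \chi^\circ$.
\end{description}
\end{defn}

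When $\Gamma \vdash f(\HH)$, let $R$ be the binary relation defined in $M_\Gamma$ by $f(E)$ with the parameter $[w]$.
Thus $[b] \mathrel{R} [a]$ if and only if $b \eps a$.
Inside $M_\Gamma$, we write $\ext(a)$ for the class $\{b \mid b \mathrel{R} a\}$, and we call such classes \textit{extensions}.

\begin{lem}\label{Comprehension}
Suppose $\Gamma \vdash f(\HH)$.
Then the following hold in $M_\Gamma$:
\begin{enumerate}
	\item Every subclass of an extension which is definable with parameters is an extension.
	\item Every extension is a set.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a \in C$.
By H2 and (\ref{eqTruth}), there is $z \in C$ such that $b \eps a$ is equivalent to $b \cod z$ for all $b \in C$.
Let $\lambda(u, b)$ be the $\LS(C)$-formula $f(S)(b, s(u, z))$.

1. Let $\varphi(b)$ be any $\LS(C)$-formula, and let
\[
	z_\varphi := \{u \in z \mid q \lor \exists b' (\lambda(u, b') \land (q \to \varphi(b')))\}.
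\]
Then $z_\varphi \approx z$.
We claim that if $\Gamma_p \vdash u \in z$ and $b$ labels $u$ over $z$, then
\begin{equation}\label{eqSep}
	\Gamma_p \vdash u \in z_\varphi \iff \Gamma_{pq} \vdash \varphi(b).
\end{equation}
By Lemma \ref{Coding}.1, we have $b \lhd s(u, z)$, that is, $\Gamma_p \vdash \lambda(u, b)$.
This gives the implication from right to left.
If $\Gamma_p \vdash u \in z_\varphi$, then $\Gamma_p \vdash q \lor (q \to \varphi(b))$ by H1.
By Lemma \ref{Levels}.1, $\Gamma_p \vdash q \to \varphi(b)$, and the claim is proved.

By (\ref{eqSep}) and Lemma \ref{Coding}.3, $b \cod z_\varphi$ holds if and only if $b \cod z$ and $\Gamma_{pq} \vdash \varphi(b)$.
By H2, there is $a' \in C$ such that $b \eps a'$ is equivalent to $b \cod z_\varphi$ for all $b \in C$.
Then $\ext([a'])$ is the subclass of $\ext([a])$ defined by $\varphi$.

2. First, suppose that $T$ proves Collection.
By Separation and Collection, there is $d \in C$ such that
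\[
	\Gamma \vdash \forall u \in z \bigl(\exists b'\, \lambda(u, b') \to \exists b' \in d\, \lambda(u, b') \bigr).
\]
Let $\varphi(b)$ be $b \in d$, and suppose $b \eps a$.
Then $b$ labels some $u$ with $\Gamma_p \vdash u \in z$ over $z$.
Since $\Gamma_p \vdash \lambda(u, b)$, the choice of $d$ yields $\Gamma_p \vdash u \in z_\varphi$.
By (\ref{eqSep}), $\Gamma_{pq} \vdash b \in d$.
Hence $\ext([a])$ is a subclass of $[d]$, and it is a set by Separation.

Secondly, suppose that $T$ extends $\IZFR$.
We argue in $M_\Gamma$, which is a model of $\ZF$.
Assume that an extension $Y$ is a proper class.
The ranks of its elements form a proper class of ordinals, and so there is a definable surjection $g$ from $Y$ onto the class of pairs of ordinals.
For a set $c$ and an ordinal $\alpha$, let $h(c, \alpha)$ be the least $\beta$ such that $(\alpha, \beta) = g(b)$ for some $b \in Y \cap \ext(c)$, and let $h(c, \alpha) := 0$ if there is no such $\beta$.
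Let
\[
	F(\alpha) := \sup \{h(c, \alpha) + 1 \mid c \in V_\alpha\}.
\]
By Clause 1, the inverse image under $g$ of the graph of $F$ is $\ext(c)$ for some $c$.
Then $h(c, \alpha) = F(\alpha)$ for all $\alpha$.
This is false as soon as $c \in V_\alpha$.
\end{proof}

We can now carry out Zermelo's argument.

\begin{thm}[Set-theoretic Artemov's Lemma]\label{AL}
If $\Gamma \vdash f(\HH)$, then there is an isomorphism from $(M_\Gamma, \in)$ onto $(M_\Gamma, R)$ which is definable in $M_\Gamma$ from $[w]$.
\end{thm}
\begin{proof}
We argue in $M_\Gamma$, which is a model of $\ZF^-$.
By H3, the relation $R$ satisfies $\chi$.
In this proof, levels are understood in the sense of $R$.

We first show that every set $Y$ is an extension.
By Collection, there is a set $L$ of levels such that $Y$ is included in $Z := \bigcup_{v \in L} \ext(v)$.
By Lemma \ref{Comprehension}.2, $Z$ is a set.
Take $y \notin Z$ and a level $v'$ with $y \mathrel{R} v'$.
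Let $v \in L$.
Each of $v' = v$ and $v' \mathrel{R} v$ would imply $y \mathrel{R} v$, which is false.
Hence $v \mathrel{R} v'$, and so $\ext(v) \subseteq \ext(v')$ by transitivity.
Thus $Y \subseteq \ext(v')$, and $Y$ is an extension by Lemma \ref{Comprehension}.1.

Since $R$ satisfies Foundation, it follows that every nonempty set has an $R$-minimal element.
So $R$ is well-founded and set-like.
Since $R$ satisfies Extensionality, we can define $\pi$ by $\in$-recursion as follows:
\[
	\pi(x)\ \text{is the unique}\ a\ \text{such that}\ \ext(a) = \{\pi(y) \mid y \in x\}.
\]
By $\in$-induction, $\pi$ is injective.
Hence $y \in x$ if and only if $\pi(y) \mathrel{R} \pi(x)$.
If $\ext(a)$ is included in the range of $\pi$, then its inverse image $x$ is a set and $\pi(x) = a$.
By induction along $R$, the map $\pi$ is onto.
\end{proof}

\begin{rem}
By Lemma \ref{Generic}, Theorem \ref{AL} has a syntactic consequence closer to the usual statement of Artemov's Lemma.
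For any interpretation $f$ and $\LS$-sentence $\varphi$, writing $\wn \psi$ for $\psi \to p \lor q$, we have
\[
	T \vdash \forall w \Bigl(f(\HH) \to \wn \wn \bigl(p \land q \to (\varphi \leftrightarrow f(\varphi^\circ)) \bigr) \Bigr).
\]
\end{rem}

\subsection{Natural interpretations}

It remains to show that $\HH$ can hold while $P \lor Q$ does not.

\begin{defn}
We say that an interpretation $f$ is \textit{natural} if
\begin{itemize}
	\item $f(P)$ is the formula $p :\equiv \exists x \in w\, \forall y\, \neg y \in x$;
	\item $f(Q)$ is the formula $q :\equiv \exists x \in w\, \exists y\, (y \in x)$;
	\item $f(E(x, y))$ is $x \in y$;
	\item $f(S(b, x))$ is $\exists u \in x\, (q \to u = b) \land \forall u \in x\, (q \lor (q \to u = b))$.
\end{itemize}
No condition is imposed on $f(X)$.
\end{defn}

\begin{prop}\label{Natural}
Let $M \models \ZF$ and let $f$ be natural.
There is a name $w$ such that in $M^K$, the root $o$ forces $f(\HH)$, the nodes forcing $p$ are $l$ and $t$, and the nodes forcing $q$ are $r$ and $t$.
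\end{prop}
\begin{proof}
Let $w := \{(\check{0}, \{l, t\}), (\check{1}, \{r, t\})\}$.
Then $p$ and $q$ are forced as stated.
Let $C$ be the set of names of $M$, and let $\Gamma$ be the set of $\LS(C)$-sentences forced at $o$.
Then $\Gamma$ contains $\IZF$.
It is $(p \lor q)$-generic, because the domain is constant and $o$ is the only node not forcing $p \lor q$.
So the results of Subsection \ref{Sec:Eq} apply.
The consequences of $\Gamma_p$, $\Gamma_q$ and $\Gamma_{pq}$ are the sentences forced at $l$, $r$ and $t$, respectively.
By (\ref{eqTop}), we may identify $[u]$ with $\val(u)$.

The root forces none of $p \to q$, $q \to p$ and $\neg (p \land q)$, and so D1 holds.
If $l \Vdash x = y$, then $o \Vdash p \to x = y$, and otherwise $o \Vdash p \land x = y \to q$.
This and the symmetric statement give D2.
Both D3 and H3 follow from (\ref{eqTop}).
For D4, take $e := \check{0}$.
If $c := \val(a)$ is nonempty, then $\check{c} \approx a$, and $\Meet(\check{c}, \check{c})$ by Lemma \ref{MeetLem}.
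Therefore $\Gamma \vdash f(\D)$.

By the definition of $f(S)$, we have $b \lhd x$ if and only if $|x|_p = \{\val(b)\}$.
Hence if $l$ forces both $f(S(b, x))$ and $f(S(b', x))$, then it forces $q \to b = b'$.
Since $t \Vdash q$, we obtain H1.

Finally, by Lemma \ref{Coding}, $b \cod z$ holds if and only if $\val(b) \in |z|_p$.
Also $b \eps a$ holds if and only if $M \models \val(b) \in \val(a)$.
For each name $z$, the collection $|z|_p = \{\val(u) \mid l \Vdash u \in z\}$ is a subclass of $\val(z)$ definable in $M$, and so it is a set of $M$.
Conversely, each set $c$ of $M$ is $|\check{c}|_p$.
By (\ref{eqTruth}), we obtain H2.
\end{proof}

\section{Inclusions and complexity}

In this section, we play arbitrary interpretations against natural ones, as is done in \cite{VD06,Kur22}.

\subsection{Recovering a classical theory from the logic}

\begin{defn}
For each $\LS(X)$-sentence $\varphi$, let $\varphi^\dagger$ be the predicate sentence
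\[
	\forall w \bigl(\HH \land (P \land Q \to \neg \varphi^\circ) \to P \lor Q \bigr).
\]
\end{defn}

\begin{thm}\label{Transfer}
Let $\varphi$ be any $\LS(X)$-sentence.
\begin{enumerate}
	\item Suppose that $(M, Y) \models \varphi$ for every model $M$ of $T^c$ and every binary relation $Y$ definable in $M$ with parameters.
	Then $\varphi^\dagger \in \QLE(T)$.
	\item If $\varphi^\dagger \in \QLE(T)$, then $(M, Y) \models \varphi$ for every model $M$ of $T^\Diamond$ and every binary relation $Y$ definable in $M$ without parameters.
\end{enumerate}
\end{thm}
\begin{proof}
1. Assume $T \nvdash f(\varphi^\dagger)$ for some interpretation $f$.
By Lemma \ref{Generic}.1, there is a $(p \lor q)$-generic set $\Gamma$ containing $T$ which proves $f(\HH)$ and $p \land q \to \neg f(\varphi^\circ)$.
By Lemma \ref{Levels}.2, $M_\Gamma \models T^c$ and $(M_\Gamma, R, Y') \models \neg \varphi$, where $Y'$ is defined by $f(X)$ with the parameter $[w]$.
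Let $Y$ be the inverse image of $Y'$ under the isomorphism of Theorem \ref{AL}.
Then $Y$ is definable in $M_\Gamma$ from $[w]$ and $(M_\Gamma, \in, Y) \models \neg \varphi$.
This contradicts the supposition.

2. Suppose $M \models T^\Diamond$ and $(M, Y) \models \neg \varphi$, where $Y$ is defined by $\theta(x, y)$.
Let $f$ be a natural interpretation which maps $X(x, y)$ to $\theta(x, y)$, and let $w$ be as in Proposition \ref{Natural}.
By (\ref{eqTop}), $t \Vdash \neg f(\varphi^\circ)$, and so $o \Vdash p \land q \to \neg f(\varphi^\circ)$.
Since $o \Vdash f(\HH)$ and $o \nVdash p \lor q$, the sentence $f(\varphi^\dagger)$ fails in the Kripke model $M^K$ of $T$.
Hence $\varphi^\dagger \notin \QLE(T)$.
\end{proof}

For sentences without $X$, we obtain the counterpart of the observation of Visser and de Jonge.

\begin{cor}\label{Recover}
For any $\LS$-sentence $\varphi$,
\[
	T^c \vdash \varphi \ \Longrightarrow \ \varphi^\dagger \in \QLE(T) \ \Longrightarrow \ T^\Diamond \vdash \varphi.
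\]
In particular, $\ZF \vdash \varphi$ if and only if $\varphi^\dagger \in \QLE(\IZF)$.
\qed
\end{cor}

\begin{cor}\label{Inclusion}
If $\QLE(T_0) \subseteq \QLE(T_1)$, then $\Th(T_0^c) \subseteq \Th(T_1^\Diamond)$.
\qed
\end{cor}

For the following family of theories, this necessary condition is also sufficient.
Given an extension $U$ of $\ZF$, let $\IZF[U] := \IZF + \{\LEM \to \varphi \mid \varphi \in U\}$.

\begin{cor}\label{Embed}
For any extensions $U_0$ and $U_1$ of $\ZF$, the following are equivalent:
\begin{enumerate}
	\item $\QLE(\IZF[U_0]) \subseteq \QLE(\IZF[U_1])$.
	\item $\Th(U_0) \subseteq \Th(U_1)$.
\end{enumerate}
\end{cor}
\begin{proof}
$(1 \Rightarrow 2)$:
The theory $\IZF[U_0]^c$ is equivalent to $U_0$.
In a model $M^K$, only $t$ forces $\LEM$, because no other node decides the sentence $p \land q$ of Proposition \ref{Natural}.
Hence $\IZF[U_1]^\Diamond$ is equivalent to $U_1$ by (\ref{eqTop}).
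Now apply Corollary \ref{Inclusion}.

$(2 \Rightarrow 1)$:
By the deduction theorem, $\IZF[U_1]$ proves every axiom of $\IZF[U_0]$.
\end{proof}

For instance, the continuum hypothesis and its negation give rise to incomparable logics.

\subsection{$\Pi^0_2$-completeness}

We now use the symbol $X$ as a partial satisfaction predicate.
The use of such predicates inside a scheme goes back to Vaught \cite{Vau67}.

Fix a G\"odel numbering of $\LS$-formulas in which proper subformulas receive smaller numbers.
An \textit{assignment} is a function with domain $\omega$, giving a value to each variable $v_i$.
Let $\Sat(c)$ be the $\LS(X)$-formula saying that $c \in \omega$ and that $X(m, s)$ obeys Tarski's clauses for ``the assignment $s$ satisfies the formula with number $m$'' for all $\LS$-formulas with numbers $m \leq c$ and all $s$.

\begin{fact}[Tarski]\label{Tarski}
Let $M \models \ZF^-$.
\begin{enumerate}
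	\item For each natural number $n$, there is a relation $Y$ definable in $M$ without parameters such that $(M, Y) \models \Sat(\overline{n})$.
	\item If $Y$ is definable in $M$ with parameters and $(M, Y) \models \Sat(c)$, then $c$ is standard.
\end{enumerate}
\end{fact}
\begin{proof}
1. Define $Y(m, s)$ by the disjunction of the formulas $m = \overline{k} \land \psi_k(s(0), s(1), \ldots)$, where $\psi_k$ ranges over the formulas with numbers $k \leq n$.

2. Let $Y(m, s)$ be defined by $\theta(m, s, a)$, with the parameters coded by $a$.
Let $s_{x, y}$ be the assignment giving $x$ to $v_0$ and $y$ to all other variables.
Let $k$ be the number of the formula $\neg \theta(v_0, s_{v_0, v_1}, v_1)$.
If $c \geq k$, then Tarski's clauses for the subformulas of this formula yield $\theta(\overline{k}, s_{\overline{k}, a}, a) \leftrightarrow \neg \theta(\overline{k}, s_{\overline{k}, a}, a)$ in $M$.
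Hence $c < k$.
\end{proof}

The next fact lets us dispense with any soundness assumption.
Arithmetical formulas are read in set theory as statements about $\omega$.

\begin{fact}[Ehrenfeucht and Feferman \cite{EF60}; see also {\cite[Chapter 3]{Lin03}}]\label{EF}
Let $U$ be a consistent recursively enumerable extension of $\ZF$, and let $W$ be a recursively enumerable set of pairs of natural numbers.
There is a $\Sigma^0_1$ formula $\delta(x, y)$ such that $\delta(\overline{e}, \overline{n})$ is true if $(e, n) \in W$, and $U \nvdash \delta(\overline{e}, \overline{n})$ if $(e, n) \notin W$.
\qed
\end{fact}

One may take for $\delta(x, y)$ a fixed point saying that $(x, y)$ is enumerated into $W$ by some stage $s$ such that no number $\leq s$ is a $U$-proof of $\delta(\dot{x}, \dot{y})$.

We come to the main theorem of this paper.

\begin{thm}\label{MT}
If $T$ is recursively enumerable and $T^\Diamond$ is consistent, then $\QLE(T)$ is $\Pi^0_2$-complete.
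\end{thm}
\begin{proof}
A sentence $A$ belongs to $\QLE(T)$ if and only if for every choice of formulas for the finitely many predicate symbols of $A$, the resulting instance has a $T$-proof.
So $\QLE(T)$ is $\Pi^0_2$.

Let $I$ be any $\Pi^0_2$ set, and let $W$ be a recursively enumerable set such that $e \in I$ if and only if $(e, n) \in W$ for all $n$.
Let $\delta(x, y)$ be given by Fact \ref{EF} for $T^\Diamond$ and $W$.
For each $e$, let
\[
	\varphi_e :\equiv \forall c\, (\Sat(c) \to \delta(\overline{e}, c)).
\]
The map $e \mapsto \varphi_e^\dagger$ is recursive.
We show that $e \in I$ if and only if $\varphi_e^\dagger \in \QLE(T)$.

$(\Rightarrow)$:
Suppose $e \in I$.
Let $M \models T^c$, let $Y$ be definable in $M$ with parameters, and suppose $(M, Y) \models \Sat(c)$.
By Fact \ref{Tarski}.2, $c$ is a standard number $n$.
Since $(e, n) \in W$, the $\Sigma^0_1$ sentence $\delta(\overline{e}, \overline{n})$ is true, and so it holds in $M$.
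Thus $(M, Y) \models \varphi_e$.
By Theorem \ref{Transfer}.1, $\varphi_e^\dagger \in \QLE(T)$.

$(\Leftarrow)$:
Suppose $e \notin I$, and take $n$ with $(e, n) \notin W$.
There is a model $M$ of $T^\Diamond + \neg \delta(\overline{e}, \overline{n})$.
For the relation $Y$ of Fact \ref{Tarski}.1, we have $(M, Y) \models \neg \varphi_e$.
By Theorem \ref{Transfer}.2, $\varphi_e^\dagger \notin \QLE(T)$.
\end{proof}

\begin{cor}\label{Examples}
The logic $\QLE(T)$ is $\Pi^0_2$-complete, and hence not recursively axiomatizable, for each of the following theories $T$:
\begin{enumerate}
	\item $\IZF$, $\IZFR$, $\IZF^-$, and $\CZF$ with full Separation;
	\item any of these extended by one or both of the schemes $\neg \varphi \lor \neg \neg \varphi$ and $\forall x (\varphi \lor \psi(x)) \to \varphi \lor \forall x \psi(x)$, where $x$ is not free in $\varphi$.
\end{enumerate}
\end{cor}
\begin{proof}
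The theories in Clause 1 are subtheories of $\IZF$ which extend $\IZFR$ or $\IZF^-$.
The two schemes hold in every model $M^K$, because $K$ has a greatest node and the domain is constant.
In each case, $T^\Diamond$ is therefore equivalent to $\ZF$.
\end{proof}

One might have expected each law of $\IZF$ to have a single proof covering all of its instances.
This is not so.

\begin{cor}
Some sentence in $\QLE(\IZF)$ is not provable in the extension of $\IZF$ in which predicate symbols are admitted into the axiom schemes.
\end{cor}
\begin{proof}
The predicate sentences provable in this extension form a recursively enumerable subset of $\QLE(\IZF)$.
\end{proof}

\begin{rem}
In Theorem \ref{MT}, the consistency of $T$ alone is not enough.
Suppose that $\ZF$ is $\Sigma^0_1$-sound.
Then $\QLE(\ZF)$ is the recursively enumerable set of sentences true in all infinite classical structures.
Indeed, each such sentence follows classically from a statement ``there are at least $n$ elements''.
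Conversely, if $\neg A$ has an infinite model, then this is a true $\Pi^0_1$ statement, and so it holds in some model of $\ZF + V = L$.
In that model, the canonical well-ordering gives a definable strictly increasing elementary chain of models of $\neg A$ indexed by the ordinals, and a definable bijection between its union and the universe.
This yields an interpretation $f$ with $\ZF \nvdash f(A)$.
\end{rem}

Our proofs of Lemmas \ref{Levels} and \ref{Comprehension} apply Separation to formulas with unbounded quantifiers.
So the following cases of the question of Iemhoff and Passmann are not settled here.

\begin{prob}
Are $\QLE(\CZF)$ and $\QLE(\IKP)$ recursively enumerable?
\end{prob}

\end{document}
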